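\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\te}{\theta}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1.}}

\title{Kesten's criterion for intermediate extensions\\ of topological Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.} By a theorem of Kesten, the spectral radius of a symmetric random walk on a group $G$ increases strictly on passing to a quotient $G/N$, unless $N$ is amenable. For the Gurevi\v{c} pressure of group extensions of topological Markov chains, the strict inequality was known for $N=G$, a H\"older potential and a strongly positively recurrent base. We prove it for all normal subgroups, and also for invariant random and uniformly recurrent subgroups. The resulting criterion for amenability needs no symmetry. H\"older continuity is replaced by a finite energy condition which allows phase transitions, and the only recurrence assumption is a pressure gap at infinity. Neither condition can be dropped. As an application, nested normal subgroups $N_1\le N_2$ of a convex cocompact group have the same exponent of convergence if and only if $N_2/N_1$ is amenable.

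\smallskip
\noindent\textbf{Keywords.} Amenability, Group extension, Gurevi\v{c} pressure, Invariant random subgroup, Exponent of convergence

\noindent\textbf{MSC 2020.} 37D35, 37A50, 20F67, 43A07
\end{quote}

\section{Introduction and statement of main results}

Kesten's work \cite{KeA,KeB} on symmetric random walks contains two criteria for amenability. The better known one says that a group $G$ is amenable if and only if the spectral radius of the walk is $1$. The stronger one says that a normal subgroup $N\lhd G$ is amenable if and only if the walks on $G$ and $G/N$ have the same spectral radius. The latter was extended to invariant random subgroups by Ab\'ert, Glasner and Vir\'ag \cite{AGV} and to uniformly recurrent subgroups by Fr\k{a}czyk \cite{Fr}. In geometry, the first criterion corresponds to the theorem of Brooks \cite{Br} on exponents of convergence, which is now known for all strongly positively recurrent actions on Gromov hyperbolic spaces \cite{CDS,CDST}. The aim of this note is to obtain the second criterion in thermodynamic formalism and in geometry.

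Let $(\Sigma,\te)$ be a topological Markov chain with a potential $\varphi:\Sigma\to(0,\infty)$, and let $\psi$ be a map from its alphabet to a countable group $G$. Every subgroup $H\le G$ defines an extension
\[
T_H:\Sigma\times H\backslash G\to\Sigma\times H\backslash G,\qquad (x,Hg)\mapsto(\te x,Hg\psi(x_1)),
\]
which lies between the base $\te=T_G$ and the group extension $T=T_{\{\id\}}$. We assume that $T$ is topologically transitive. We write $P$ for the Gurevi\v{c} pressure and $H'$ for the commutator subgroup of $H$.

Stadlbauer \cite{St} proved that $P(T)=P(\te)$ if $G$ is amenable and the system is weakly symmetric. He also proved that this equality implies amenability if $\varphi$ is H\"older continuous and summable and $\te$ has big images and preimages (b.i.p.). Dougall \cite[Theorem 1.1]{Do} weakened the hypothesis on the base to strong positive recurrence. Extensions by coset spaces and graphs are treated in \cite{CDS,JRS}. In the absence of symmetry, Dougall and Sharp \cite{DS} showed for finite alphabets that $G$ is amenable if and only if $P(T)=P(T_{G'})$. For countable alphabets, Sharp \cite{Sh} proved that amenability implies this equality, and he obtained the converse under the b.i.p.\ property and an exponential moment condition. These proofs of amenability compare an extension with a recurrent system below it. They cannot be applied with $T_N$ as the base, because even in the setting of \cite{St}, $T_N$ is transient whenever $G/N$ is non-amenable \cite{Ja}.

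Our main result, Theorem \ref{thm:main}, removes this restriction. We assume that $\varphi$ has medium variation and \emph{finite energy}, that is, inserting a given cycle into a word changes its weight by a bounded factor. This holds for H\"older potentials, and also for Dyson's long-range potentials at all temperatures. Let $P_\infty(T)$ be the pressure of those periodic orbits of $T$ which spend a vanishing proportion of their time above any finite set of states of $\Sigma$. If $P(T)$ is finite, then for every $N\lhd G$, and with no further assumption on the base,
\begin{equation}\label{eq:dichotomy}
P(T)=P(T_{N'})\quad\Longleftrightarrow\quad N\text{ is amenable, or } P_\infty(T)=P(T_{N'}).
\end{equation}
The same holds for every member of a uniformly recurrent subgroup, and almost surely for an invariant random subgroup. In particular, $P(T)<P(T_N)$ if $N$ is non-amenable and $P_\infty(T)<P(T)$. Under the hypotheses of Stadlbauer's converse one has $P_\infty(T)=-\infty$, so the second alternative in \eqref{eq:dichotomy} does not occur.

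The case $N=G$ contains the theorems of Stadlbauer and Dougall quoted above, and it removes the moment condition from Sharp's converse (Corollary \ref{cor:bip}). Theorem \ref{thm:pair} is a version in which the smaller subgroup is arbitrary. Proposition \ref{prop:sharp} shows that neither the alternative at infinity nor the finite energy condition can be omitted. Finally, Theorem \ref{thm:geo} extends Brooks' theorem to nested normal subgroups of a convex cocompact group. In contrast to \cite{CDST}, the larger of the two subgroups need not be strongly positively recurrent.

The proof uses neither transfer operators nor Gibbs measures. An argument modelled on Kesten's pattern theorem \cite{KeC} shows that a typical periodic orbit of $T$ contains any given word with positive frequency. We then resample the orbit at these places and bound the probability that it remains closed by an operator norm. For simple random walks, estimates of this kind and the first moment argument for random subgroups appear in \cite{AGV}. The additional difficulty here is that resampling distorts the weights. We overcome it by moving a single cycle along a long word. This has a fixed cost, while the operator norm can be made arbitrarily small by Haagerup's form \cite{Ha} of the unique trace theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}.

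\section{Topological Markov chains}

Let $(\Sigma,\te)$ be a one-sided, topologically transitive Markov chain with finite or countable alphabet $I$. Words are always admissible, $|w|$ is the length of $w$ and $[w]$ is its cylinder. For a continuous potential $\varphi:\Sigma\to(0,\infty)$, put
\[
\Phi_n:=\prod_{k=0}^{n-1}\varphi\circ\te^k,\qquad C_n:=\sup\{\Phi_n(x)/\Phi_n(y): x,y\in[w],\ |w|=n+1\}.
\]
We assume throughout that $\varphi$ has \emph{medium variation}: all $C_n$ are finite and $C_n^{1/n}\to1$. This is automatic if $I$ is finite. If $\sup_n C_n<\infty$, then $\varphi$ has \emph{bounded variation}. This is the case if $\log\varphi$ is locally H\"older continuous.

A \emph{cycle} at $b\in I$ is a non-empty word $s$ which begins with $b$ and for which $sb$ is admissible. Fix $a\in I$. A \emph{loop} is a cycle at $a$ or the empty word. The set $\Lambda$ of loops is a free monoid on the \emph{prime} loops, which are those containing $a$ exactly once. Let $\Lambda_n$ be the set of loops of length $n$. The \emph{weight} of a loop is
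\[
\Phi(w):=\inf\{\Phi_{|w|}(x):x\in[wa]\}>0,
\]
and $\Phi(E):=\sum_{w\in E}\Phi(w)$ for $E\subset\Lambda$. Clearly,
\begin{equation}\label{eq:super}
\Phi(uv)\ge\Phi(u)\Phi(v)\qquad(u,v\in\Lambda).
\end{equation}
If $\varphi$ has bounded variation, then also $\Phi(uv)\le C_*\Phi(u)\Phi(v)$, where $C_*:=\sup_nC_n$.

We say that $\varphi$ has \emph{finite energy} if for every $b\in I$ and every cycle $s$ at $b$ there is $c(s)\ge1$ such that
\begin{equation}\label{eq:energy}
c(s)^{-1}\le\frac{\Phi(usv)}{\Phi(uv)}\le c(s)\qquad\text{whenever $uv\in\Lambda$ and $va$ begins with $b$.}
\end{equation}
The name is borrowed from percolation theory. A sufficient condition is that
\begin{equation}\label{eq:suff}
\sup\big\{|\log\Phi_{|us|}(usy)-\log\Phi_{|u|}(uy)|: y\in[b],\ uy\in\Sigma\big\}<\infty
\end{equation}
for every such $s$. Since $\Phi_{|us|}(usy)=\Phi_{|u|}(usy)\Phi_{|s|}(sy)$, bounded variation implies finite energy.

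For further examples, let $I$ be finite, $f:I^2\to\R$, and
\[
\log\varphi(x)=\sum_{k\ge1}J(k)f(x_1,x_{k+1}),
\]
where $J\ge0$ is non-increasing and summable. Insert a cycle $s$ of length $l$. The pairs of sites which meet $s$ contribute at most $2l\|f\|_\infty\sum_k J(k)$ to \eqref{eq:suff}. The pairs separated by $s$ contribute at most
\[
\|f\|_\infty\sum_k k\big(J(k)-J(k+l)\big)\le l\|f\|_\infty\sum_kJ(k).
\]
Hence $\varphi$ has finite energy. This includes $I=\{\pm1\}$, $f(b,b')=bb'$ and $J(k)=\beta k^{-\alpha}$ with $1<\alpha<2$, where there is a phase transition for large $\beta$ \cite{Dy}.

\section{Group extensions and the pressure at infinity}

Extend $\psi:I\to G$ to words by $\psi(w_1\ldots w_n):=\psi(w_1)\cdots\psi(w_n)$. Our standing assumption that $T$ is transitive means that for all $b,b'\in I$ and $g\in G$ there is a word $w$ beginning with $b$ such that $wb'$ is admissible and $\psi(w)=g$. In particular, $\psi(\Lambda)=G$. For $H\le G$ and a homomorphism $\chi:H\to\R$, set
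\[
Z_n(H,\chi):=\sum_{w\in\Lambda_n,\ \psi(w)\in H}\Phi(w)e^{\chi(\psi(w))},\qquad P(T_H,\chi):=\limsup_{n\to\infty}\frac1n\log Z_n(H,\chi).
\]
We omit $\chi$ if $\chi=0$. By medium variation, $P(T_H)$ is the Gurevi\v{c} pressure of $T_H$. From \eqref{eq:super} we get $Z_{kn}(H)\ge Z_n(H)^k$. Therefore $P(T_H)>-\infty$ and
\begin{equation}\label{eq:fekete}
Z_n(H)\le e^{nP(T_H)}\qquad(n\ge1).
\end{equation}
The map $w\mapsto uwv$, where $u,v$ are loops with $\psi(u)=\psi(v)^{-1}=g$, shows that $P(T_H)$ is unchanged if $H$ is replaced by $gHg^{-1}$. Since $\chi$ vanishes on $H'$,
\begin{equation}\label{eq:chain}
P(T)\le P(T_{H'})\le P(T_H,\chi).
\end{equation}

For a finite set $F\subset I$ and $\epsilon>0$, let $\Lambda_n(F,\epsilon)$ be the set of $w\in\Lambda_n$ with $\#\{j:w_j\in F\}\le\epsilon n$. The \emph{pressure at infinity} is
\[
P_\infty(T_H):=\inf_{F,\epsilon}\ \limsup_{n\to\infty}\frac1n\log\Phi\big(\{w\in\Lambda_n(F,\epsilon):\psi(w)\in H\}\big).
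\]
It measures escape in the base only, and not in the fibre $H\backslash G$. It is at most $\min\{P(T_H),P_\infty(\te)\}$, and it equals $-\infty$ if $I$ is finite.

A potential of bounded variation with $P(\te)<\infty$ is \emph{strongly positively recurrent} if $\sum_{w\text{ prime}}\Phi(w)e^{-z|w|}<\infty$ for some $z<P(\te)$. See \cite{Sa} and \cite[Section 2]{Do}.

\begin{lemma}\label{lem:infty}
\begin{enumerate}
\item[(i)] If $\sum_{b\in I}\sup_{[b]}\varphi<\infty$, then $P(\te)<\infty$ and $P_\infty(\te)=-\infty$. This applies if $\te$ has the b.i.p.\ property, $\log\varphi$ is locally H\"older continuous and the Ruelle operator satisfies $\|L_\varphi1\|_\infty<\infty$.
\item[(ii)] If $\varphi$ is strongly positively recurrent, then $P_\infty(\te)<P(\te)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S\ge1$ bound the series, and let $t$ be its sum over $b\notin F$. Then $Z_n(G)\le S^n$, and $\Phi(\Lambda_n(F,1/2))\le(2S)^nt^{n/2}$ if $t\le1$. Now let $F$ increase to $I$. Under the b.i.p.\ property there is a finite set $E\subset\Sigma$ such that every letter can precede a point of $E$. As $\log\varphi$ has uniformly bounded oscillation on the sets $[b]$, the series is at most a constant times $\sum_{x\in E}L_\varphi1(x)$.

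(ii) Put $R:=1+C_*\sum_{w\text{ prime}}\Phi(w)e^{-z|w|}$. A loop in $\Lambda_n(\{a\},\epsilon)$ has at most $\epsilon n$ prime factors, so $\Phi(\Lambda_n(\{a\},\epsilon))\le nR^{\epsilon n}e^{zn}$. Hence $P_\infty(\te)\le z$.
\end{proof}

\section{Extensions by amenable groups}

We begin with the implication which requires neither finite energy nor recurrence. For locally H\"older potentials and $H=G$, the equality $P(T)=P(T_{H'})$ below is due to Dougall and Sharp \cite{DS} and Sharp \cite{Sh}. Like them, we use Roblin's idea \cite{Ro} of applying an invariant mean to a logarithmic derivative.

As in \cite{St}, the system is \emph{weakly symmetric} if there is an involution $b\mapsto b^\dagger$ of $I$ with the following properties. First, $\psi(b^\dagger)=\psi(b)^{-1}$. Second, $w^\dagger:=w_n^\dagger\ldots w_1^\dagger$ is admissible for each word $w=w_1\ldots w_n$. Third, $\Phi_n(x)\le D_n\Phi_n(y)$ for $x\in[w]$ and $y\in[w^\dagger]$, where $D_n^{1/n}\to1$.

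\begin{theorem}\label{thm:amenable}
Let $H\le G$ be amenable. Then $P(T)=P(T_{H'})=P(T_H,\chi)$ for some homomorphism $\chi:H\to\R$. If the system is weakly symmetric, then $P(T)=P(T_H)$.
\end{theorem}

\begin{proof}
We may assume that $P(T)$ is finite and, after scaling $\varphi$, that $P(T)=0$.

\step{1} For $h\in H$, set
\[
m(h):=\sum_{n\ge1}\frac1{2n^2}\,\Phi(\{w\in\Lambda_n:\psi(w)=h\})>0,
\]
and let $f:=\sum_{k\ge0}m^{*k}$. Concatenation is injective on $\Lambda_{n_1}\times\dots\times\Lambda_{n_k}$. Therefore \eqref{eq:super} and \eqref{eq:fekete} give $m^{*k}(\id)\le(\pi^2/12)^k$, and $f(\id)<\infty$. Moreover,
\begin{equation}\label{eq:superharm}
\sum_{h\in H}f(gh^{-1})m(h)\le f(g)\qquad(g\in H).
\end{equation}
It follows that $f$ and $m$ are finite and that $m(h^{-1})\le f(gh^{-1})/f(g)\le1/m(h)$. So we may apply a right-invariant mean $\mathfrak M$ on $H$ and define
\[
\chi(h):=\mathfrak M\big(g\mapsto\log f(gh^{-1})-\log f(g)\big).
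\]
By invariance, $\chi$ is a homomorphism. Jensen's inequality, applied to the finite partial sums of \eqref{eq:superharm}, gives $\sum_hm(h)e^{\chi(h)}\le1$. Thus $Z_n(H,\chi)\le2n^2$, and the first assertion follows from \eqref{eq:chain}.

\step{2} Assume weak symmetry. Then $\varphi$ is bounded away from $0$ on each $[b]$. Fix words $u,v$ with $\psi(u)=\psi(v)=\id$ such that $u$ begins with $a$ and ends with $a^\dagger$, and $a^\dagger va$ is admissible. For $w\in\Lambda_n$, the word $uw^\dagger v$ is a loop. It satisfies $\psi(uw^\dagger v)=\psi(w)^{-1}$ and $\Phi(uw^\dagger v)\ge cD_n^{-1}\Phi(w)$, where $c>0$ depends only on $u$ and $v$. Hence $P(T_H,-\chi)\le P(T_H,\chi)=0$. Finally, $Z_n(H)^2\le Z_n(H,\chi)Z_n(H,-\chi)$, so $P(T_H)\le0$.
\end{proof}

\section{Kesten's theorem for intermediate extensions}

For the next three lemmas, assume that $\varphi$ has finite energy and fix $K\le G$ with
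\[
P_\infty(T_K)<P(T_K)<\infty .
\]
The main case is $K=\{\id\}$. After multiplying $\Phi(w)$ by $e^{-|w|P(T_K)}$, we have $P(T_K)=0$. Put $\Omega_n:=\{w\in\Lambda_n:\psi(w)\in K\}$. Then $\Phi(\Omega_n)\le1$ by \eqref{eq:fekete}, and $\frac1n\log\Phi(\Omega_n)\to0$ along some infinite set $\cN\subset\N$. For $n\in\cN$, let $\PP_n$ be the probability measure on $\Omega_n$ proportional to $\Phi$. Limits in $n$ involving $\PP_n$ are taken along $\cN$.

\begin{lemma}\label{lem:pattern}
For every non-empty word $p$ there is $\eta>0$ such that
\[
\PP_n(p\text{ occurs in $w$ at least $\eta n$ times})\to1 .
\]
Here occurrences are counted by their starting positions and may overlap.
\end{lemma}

\begin{proof}
Since $P_\infty(T_K)<0$, there are $F$ and $\epsilon$ such that $\Phi(\Omega_n\cap\Lambda_n(F,\epsilon))$ decays exponentially. By transitivity of $T$, for each $b\in F$ there is a cycle $s_b$ at $b$ which contains $p$ and satisfies $\psi(s_b)=\id$. After passing to powers, these cycles have a common length $l$. Set
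\[
c:=\max_{b\in F}c(s_b),\qquad M:=l(2l+1),\qquad \eta:=\epsilon\,2^{-M-2}c^{-1},\qquad k:=\lceil\eta n\rceil .
\]
Let $E_n$ be the set of $w\in\Omega_n\setminus\Lambda_n(F,\epsilon)$ with fewer than $\eta n$ occurrences of $p$. It suffices to show that $\Phi(E_n)\le2^{-k}$ for $n\ge1/\eta$.

Given $w\in E_n$, choose $k$ positions which carry a letter of $F$. In front of each chosen letter $b$, insert $s_b$. There are at least $(\epsilon n/k)^k\ge(\epsilon/2\eta)^k$ choices. Each of them produces a loop $\tilde w\in\Omega_{n+kl}$ with $\Phi(\tilde w)\ge c^{-k}\Phi(w)$.

An occurrence of $p$ in $\tilde w$ either comes from an occurrence in $w$ or meets an inserted cycle. So there are at most $(2l+1)k$ of them. Each inserted cycle starts between $0$ and $l-1$ places before such an occurrence. The starting positions of the inserted cycles therefore lie in a set of size at most $Mk$ which depends only on $\tilde w$. Together with $\tilde w$, these positions determine $w$ and the choice that was made. Hence each $\tilde w$ arises at most $2^{Mk}$ times, and
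\[
(\epsilon/2\eta)^kc^{-k}\,\Phi(E_n)\le2^{Mk}\,\Phi(\Omega_{n+kl})\le2^{Mk}.
\]
By the choice of $\eta$, this is the required estimate.
\end{proof}

Let $\pi$ be the representation of $G$ on $\ell^2(G/K)$ by left translation. A \emph{switch} for a subgroup $L\le G$ is a finite non-empty set $Q$ of loops of a common positive length such that $\psi(Q)\subset L$ and, for some $C\ge1$,
\begin{align}
&\Phi(uqv)\le C\,\Phi(u\tilde qv)\qquad\text{for all }u,v\in\Lambda\text{ and }q,\tilde q\in Q,\label{eq:cost}\\
&\|A_Q\|\le\frac1{2C},\qquad\text{where } A_Q:=\frac1{|Q|}\sum_{q\in Q}\pi(\psi(q)).\label{eq:gain}
\end{align}
To construct switches we use the following result \cite[Theorem 4.3]{Ha}. \emph{Let $L$ be a discrete group with left regular representation $\lambda$, and suppose that $t\in L$ does not belong to the largest amenable normal subgroup of $L$. Then $0$ lies in the norm-closed convex hull of $\{\lambda(gtg^{-1}):g\in L\}$.}

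\begin{lemma}\label{lem:switch}
There is a switch for $L$ in each of the following cases.
\begin{enumerate}
\item[(i)] $K=\{\id\}$ and $L$ is non-amenable.
\item[(ii)] $\varphi$ has bounded variation and there is no $L$-invariant mean on $G/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $G=\psi(\Lambda)$ is not cyclic, so there are two distinct prime loops $y$ and $z$. Every element of $G$ is the $\psi$-value of a loop with any prescribed loop as a prefix.

(i) Choose $t\in L$ outside the largest amenable normal subgroup, and a loop $s$ with prefix $y$ and $\psi(s)=t$. Put $C:=c(s)^2$. The restriction of $\pi$ to $L$ is a multiple of $\lambda$. By Haagerup's theorem and rational approximation, there are $g_1,\dots,g_m\in L$, not necessarily distinct, with
\[
\Big\|\frac1m\sum_{i=1}^m\pi(g_itg_i^{-1})\Big\|\le\frac1{2C}.
\]
Choose loops $p_1,\dots,p_{m+1}$ with prefix $z$ such that $\psi(p_1\ldots p_i)=g_i$ for $i\le m$ and $\psi(p)=\id$ for $p:=p_1\ldots p_{m+1}$. Define
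\[
q_i:=p_1\ldots p_i\,s\,p_{i+1}\ldots p_{m+1}\qquad(1\le i\le m).
\]
These loops have the same length. They are distinct: for $i<j$, the prefix $p_1\ldots p_i$ is followed by the prime factor $y$ in $q_i$ and by $z$ in $q_j$. Since $\psi(q_i)=g_itg_i^{-1}$, the set $Q:=\{q_1,\dots,q_m\}$ satisfies \eqref{eq:gain}. By \eqref{eq:energy}, each $\Phi(uq_iv)$ is within a factor $c(s)$ of $\Phi(upv)$. This gives \eqref{eq:cost}.

(ii) The restriction of $\pi$ to $L$ has no almost invariant unit vectors, because their squared moduli would accumulate at an invariant mean. Hence there are $t_1,\dots,t_m\in L$ with $\rho:=\|\frac1m\sum_i\pi(t_i)\|<1$. Choose loops $s_i$ with prefix $y^iz$ and $\psi(s_i)=t_i$. The $m^r$ products of $r$ of these loops are distinct. Their lengths and the logarithms of their weights lie in intervals of size $O(r)$. So there is a set $Q$ of such products with $m^r/|Q|=O(r^2)$, all of which have the same length and the same weight up to a factor $2$. Then \eqref{eq:cost} holds with $C=2C_*^2$. As the operators $\pi(g)$ have non-negative matrix entries, $\|A_Q\|\le\rho^rm^r/|Q|$. This gives \eqref{eq:gain} for large $r$.
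\end{proof}

Let $Q\subset\Lambda_l$ be a switch for $L$, and let $H$ be a subgroup containing $K$. For $w\in\Lambda_n$, call $j\ge0$ a \emph{slot} of $w$ if
\[
w_{j+1}\ldots w_{j+l+1}\in\{qa:q\in Q\}\quad\text{and}\quad gLg^{-1}\subset H,\quad\text{where } g=\psi(w_1\ldots w_j).
\]
Let $\nu_H(w)$ be the number of slots of $w$.

\begin{lemma}\label{lem:resample}
If $\limsup_n\PP_n(\nu_H\ge\alpha n)>0$ for some $\alpha>0$, then $P(T_H)>P(T_K)$.
\end{lemma}

\begin{proof}
Fix a residue class modulo $l+1$ and consider only the slots in this class. The corresponding blocks of length $l+1$ are disjoint. Let $w=uqv$, where $|u|$ is such a slot, and replace $q$ by another element $\tilde q$ of $Q$. The result is again in $\Lambda_n$, and
\[
H\psi(uq)=H\psi(u)=H\psi(u\tilde q).
\]
The condition $gLg^{-1}\subset H$ depends only on $Hg$. Therefore the replacement changes neither the set of slots in our residue class nor the coset $H\psi(w)$.

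These replacements thus partition $\Lambda_n$ into equivalence classes. A class $E$ with $k$ slots consists of the $|Q|^k$ loops $v_0q_1v_1\ldots q_kv_k$, where the loops $v_i$ are fixed and $q_i\in Q$. By \eqref{eq:gain},
\[
\frac{|E\cap\Omega_n|}{|E|}=\big\langle\pi(\psi(v_0))A_Q\,\pi(\psi(v_1))\cdots A_Q\,\pi(\psi(v_k))\1_K,\1_K\big\rangle\le(2C)^{-k},
\]
where $\1_K\in\ell^2(G/K)$ is the unit vector at the coset $K$. By \eqref{eq:cost}, the weights of any two elements of $E$ differ by a factor of at most $C^k$. Hence $\Phi(E\cap\Omega_n)\le2^{-k}\Phi(E)$. Moreover, if $E$ meets $\Omega_n$, then $\psi(E)\subset H$.

A loop with at least $\alpha n$ slots has at least $\alpha n/(l+1)$ of them in one residue class. Summing over the residues and over the classes $E$ which meet $\Omega_n$, we obtain
\[
\Phi(\Omega_n)\,\PP_n(\nu_H\ge\alpha n)\le(l+1)\,2^{-\alpha n/(l+1)}Z_n(H).
\]
It follows that $P(T_H)\ge\alpha\log2/(l+1)>0$.
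\end{proof}

The subgroups of $G$ form a compact subset of $\{0,1\}^G$, on which $G$ acts by conjugation. An \emph{invariant random subgroup} is an invariant Borel probability measure on this space, and a \emph{uniformly recurrent subgroup} is a minimal non-empty closed invariant subset. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $T$ be a topologically transitive $G$-extension of a topological Markov chain. Assume that $\varphi$ has medium variation and finite energy, and that $P_\infty(T)<P(T)<\infty$. Then the conditions
\begin{enumerate}
\item[(a)] $H$ is amenable,
\item[(b)] $P(T)=P(T_H,\chi)$ for some homomorphism $\chi:H\to\R$,
\item[(c)] $P(T)=P(T_{H'})$
\end{enumerate}
are equivalent for every normal subgroup $H$, for every member $H$ of a uniformly recurrent subgroup, and for almost every $H$ with respect to any invariant random subgroup. In each of these cases, $P(T)=P(T_H)$ implies that $H$ is amenable, and the converse holds if the system is weakly symmetric.
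\end{theorem}

\begin{proof}
By Theorem \ref{thm:amenable} and \eqref{eq:chain}, we only have to show that (c) implies (a). We apply the lemmas with $K=\{\id\}$. Recall that a non-amenable group has a finitely generated non-amenable subgroup and a non-amenable commutator subgroup. A normal subgroup forms a uniformly recurrent subgroup with one member, so there are two cases to consider.

\step{1} Let $H$ be a non-amenable member of a uniformly recurrent subgroup, and let $L_0\le H$ be finitely generated and non-amenable. Containing $L_0$ is an open condition. By minimality and compactness, there are finitely many conjugates of $L_0$ such that every conjugate of $H$ contains one of them. Let $L_1,\dots,L_r$ be their commutator subgroups. Then every conjugate of $H'$ contains some $L_i$.

Let $Q_i$ be a switch for $L_i$, and let $\nu^i_{H'}$ count the corresponding slots. Choose $q_i\in Q_i$ and non-empty loops $z_i$ with $\psi(q_iz_i)=\id$, and put $p:=q_1z_1\ldots q_rz_r$. Suppose that $p$ occurs in $w$ after the prefix $u$. There is $i$ with $\psi(u)L_i\psi(u)^{-1}\subset H'$. The prefix $uq_1z_1\ldots q_{i-1}z_{i-1}$ has the same $\psi$-value as $u$ and is followed by $q_ia$, so its length is a slot for $Q_i$. Hence $\sum_i\nu^i_{H'}(w)$ is at least the number of occurrences of $p$ in $w$. By Lemma \ref{lem:pattern}, $\limsup_n\PP_n(\nu^i_{H'}\ge\eta n/r)>0$ for some $i$. Lemma \ref{lem:resample} now gives $P(T_{H'})>P(T)$.

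\step{2} Let $\mu$ be an invariant random subgroup. The set $\mathcal B$ of non-amenable $H$ with $P(T_{H'})=P(T)$ is invariant. It is Borel, because non-amenability and the conditions $g\in H'$ are open. Suppose that $\mu(\mathcal B)>0$. After conditioning on $\mathcal B$, we may assume that $\mu(\mathcal B)=1$.

Since $G$ has only countably many finitely generated subgroups, there is a non-amenable $L_0$ with $\beta:=\mu(\{H:L_0\subset H\})>0$. Let $Q$ be a switch for $L:=L_0'$. By invariance,
\[
\mu(\{H:gLg^{-1}\subset H'\})\ge\beta\qquad\text{for all }g\in G.
\]
Fix $q\in Q$, let $\eta$ be given by Lemma \ref{lem:pattern} for the word $qa$, and put $\alpha:=\beta\eta/2$. If $qa$ occurs at least $\eta n$ times in $w\in\Omega_n$, then $\int\nu_{H'}(w)\,d\mu(H)\ge2\alpha n$. As $\nu_{H'}(w)\le n$, this implies $\mu(\{H:\nu_{H'}(w)\ge\alpha n\})\ge\alpha$. By the theorems of Fubini and Fatou,
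\[
\int\limsup_n\PP_n(\nu_{H'}\ge\alpha n)\,d\mu(H)\ge\limsup_n\int\PP_n(\nu_{H'}\ge\alpha n)\,d\mu(H)\ge\alpha .
\]
By Lemma \ref{lem:resample}, $P(T_{H'})>P(T)$ on a set of positive measure. This contradicts $\mu(\mathcal B)=1$.
\end{proof}

The dichotomy \eqref{eq:dichotomy} follows from Theorems \ref{thm:amenable} and \ref{thm:main}, because $P_\infty(T)\le P(T)\le P(T_{N'})$. Apart from the statement on weak symmetry, the proof used $\varphi$ only through \eqref{eq:super} and \eqref{eq:energy}. So the theorem holds for every function $\Phi:\Lambda\to(0,\infty)$ with these two properties, and we will use it in this form in Section \ref{sec:geo}.

For potentials of bounded variation, the smaller subgroup may be arbitrary. For $N=G$, the conclusion of the next result is that $K$ is co-amenable, as in \cite{CDS,JRS}.

\begin{theorem}\label{thm:pair}
Assume that $T$ is topologically transitive and that $\varphi$ has bounded variation. Let $K\le G$ satisfy $P_\infty(T_K)<P(T_K)<\infty$, and let $N\lhd G$. If $P(T_K)=P(T_{KN})$, then there is an $N$-invariant mean on $G/K$.
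\end{theorem}

\begin{proof}
Otherwise, Lemma \ref{lem:switch}(ii) provides a switch $Q$ for $L=N$. Let $H=KN$ and $q\in Q$. As $N$ is normal, every occurrence of $qa$ gives a slot. Lemmas \ref{lem:pattern} and \ref{lem:resample} then show that $P(T_{KN})>P(T_K)$.
\end{proof}

\paragraph{H\"older potentials and random walks.} By Lemma \ref{lem:infty}, Theorem \ref{thm:main} takes the following form in the settings of \cite{St,Sh} and \cite{Do}.

\begin{corollary}\label{cor:bip}
Let $T$ be topologically transitive, $\log\varphi$ locally H\"older continuous and $N\lhd G$.
\begin{enumerate}
\item[(i)] If $\te$ has the b.i.p.\ property and $\|L_\varphi1\|_\infty<\infty$, then $N$ is amenable if and only if $P(T)=P(T_{N'})$. For weakly symmetric systems, this is also equivalent to $P(T)=P(T_N)$.
\item[(ii)] If $N$ is non-amenable and $P_\infty(\te)<P(T_N)<\infty$, then $P(T)<P(T_N)$. For $N=G$, the condition on the pressures holds whenever $\varphi$ is strongly positively recurrent.
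\end{enumerate}
\end{corollary}

Lemma \ref{lem:infty}(i) also covers every random walk whose support generates $G$ as a semigroup. Hence the strict inequalities between spectral radii in \cite{AGV,Fr} require neither symmetry nor finite support.

\paragraph{Necessity of the hypotheses.} Let $F_2$ be the free group on two generators $\gamma_1,\gamma_2$. The first part of the next result shows that Kesten's criterion fails over \emph{every} base without a gap at infinity.

\begin{proposition}\label{prop:sharp}
There is a topologically transitive $F_2$-extension with $P(T)=P(\te)$
\begin{enumerate}
\item[(i)] for every $(\Sigma,\te,\varphi)$ with $P_\infty(\te)=P(\te)<\infty$;
\item[(ii)] for a suitable continuous potential on the full shift with five symbols.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The alphabet is infinite, because $P_\infty(\te)>-\infty$. For $j=1,\dots,4$, choose a letter $b_j\ne a$ which does not occur in $u_1,\dots,u_{j-1}$, and a loop $u_j$ which contains $b_j$ exactly once. Put $\psi=\id$ outside $F:=\{b_1,\dots,b_4\}$. Define $\psi(b_1),\dots,\psi(b_4)$ successively so that the $\psi(u_j)$ are the four elements $\gamma_1^{\pm1},\gamma_2^{\pm1}$. Then $\psi(\Lambda)=F_2$, so $T$ is transitive.

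There is $R$, independent of $\epsilon$ and $n$, such that each $w\in\Lambda_n(F,\epsilon)$ admits a product $z$ of loops $u_j$ with $\psi(wz)=\id$, $|z|\le R\epsilon n$ and $\Phi(z)\ge e^{-R\epsilon n}$. By \eqref{eq:super} and \eqref{eq:fekete}, $P_\infty(\te)\le P(T)+R\epsilon(1+|P(T)|)$. Now let $\epsilon\to0$.

(ii) We use a potential of Hofbauer type. Let $I=\{0,\gamma_1^{\pm1},\gamma_2^{\pm1}\}$, $a=\gamma_1$, $\psi(0)=\id$, and $\psi(b)=b$ for $b\ne0$. For $b\neq0$ and $k\ge1$, put $\varphi=1/8$ on $[b]$ and $\varphi=k^2/(k+1)^2$ on $[0^kb]$, and let $\varphi(0^\infty)=1$. A block $0^kb$ with $k\ge0$ contributes the factor $\frac18(k+1)^{-2}$. These factors add up to $\pi^2/12<1$, so $P(\te)\le0$. The loops $\gamma_10^k\gamma_1^{-1}$ show that $P(T)\ge0$.
\end{proof}

\section{An application to hyperbolic geometry}\label{sec:geo}

Let $\Gamma$ be a non-elementary, discrete, convex cocompact group of isometries of a proper CAT$(-1)$ space $(Y,d)$, for example a convex cocompact Kleinian group. Fix $\mathbf o\in Y$ and write $\|\gamma\|:=d(\mathbf o,\gamma\mathbf o)$. The exponent of convergence $\delta(H)$ of $H\le\Gamma$ is the abscissa of convergence of the Poincar\'e series $\sum_{\gamma\in H}e^{-t\|\gamma\|}$.

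The group $\Gamma$ is word hyperbolic. Fix a finite symmetric generating set, with word length $|\cdot|$, balls $B_R$, Gromov product $(\cdot|\cdot)$ at the identity and exponential growth rate $h>0$. The orbit map is a quasi-isometric embedding. By stability of quasi-geodesics, there is a constant $c_0$ such that
\begin{equation}\label{eq:additive}
\|\gamma_1\|+\|\gamma_2\|-c_0\le\|\gamma_1\gamma_2\|\le\|\gamma_1\|+\|\gamma_2\|\qquad\text{if }|\gamma_1\gamma_2|=|\gamma_1|+|\gamma_2| .
\end{equation}
Every infinite normal subgroup of $\Gamma$ contains two independent loxodromic elements. It is therefore non-amenable and has positive exponent. Besides standard hyperbolic geometry \cite{GH}, we need two results.
\begin{enumerate}
\item (Cannon, see \cite[Chapter 9]{GH}.) There is a finite directed graph whose edges are labelled by generators, with a vertex $*$ from which every vertex can be reached, such that the following holds. The label of each path $w$ is a geodesic word, and its value $\bar w\in\Gamma$ defines a bijection from the paths starting at $*$ onto $\Gamma$.
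\item (Arzhantseva and Lysenok \cite{AL}.) There is $D$ such that, for every $\gamma\in\Gamma$, the set of those $x\in\Gamma$ which have no factorisation $x=x_1\gamma x_2$ with $|x_1|+|\gamma|+|x_2|\le|x|+D$ has growth rate less than $h$.
\end{enumerate}
Choose a strongly connected component $\cC$ of the graph in which the number of paths grows at rate $h$. Let $\Sigma$ be the Markov chain of paths in $\cC$, with the edges as its alphabet. Fix an edge $a$ of $\cC$, and let $v_0$ be its initial vertex. The map $w\mapsto\bar w$ is injective on $\Lambda$.

The first part of the next lemma is due to Gou\"ezel, Math\'eus and Maucourant \cite{GMM}. The second part will give transitivity of the extension.

\begin{lemma}\label{lem:coding}
\begin{enumerate}
\item[(i)] There is a finite set $B\subset\Gamma$ such that every $\gamma\in\Gamma$ is of the form $b_1\bar wb_2$ with $w\in\Lambda$ and $b_1,b_2\in B$.
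\item[(ii)] If $N\lhd\Gamma$ is infinite, then the image $G$ in $\Gamma/N$ of the set of closed paths at $v_0$ is a subgroup of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The values of the paths in $\cC$ have growth rate $h$. So one of them has a factorisation $x_1\gamma x_2$ as above. By hyperbolicity, this path has a subpath with value in $B_R\gamma B_R$, where $R$ is independent of $\gamma$. Extend the subpath to a loop by adding paths of bounded length at both ends.

(ii) Clearly, $G$ is a monoid. Let $u$ be a non-empty closed path at $v_0$. We show that its image is invertible in $G$.

\step{1} Let $f_1,f_2\in N$ be independent loxodromic elements. The products $(f_1^i|f_2^j)$ with $i,j\in\mathbb Z$ are bounded. By hyperbolicity, there is $\kappa$ such that for each $y\in\Gamma$, some $f\in\{f_1,f_2\}$ satisfies both $(y|f)\le\kappa$ and $(y|f^{-1})\le\kappa$. The same $\kappa$ works if $f_1,f_2$ are replaced by powers, so we may assume that $|f_1|$ and $|f_2|$ are large compared with $\kappa$ and the hyperbolicity constant.

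Given $\gamma\in\Gamma$, choose $f$ in this way for $y=\gamma^{-1}$ and $\tilde f$ for $y=\gamma$, and put $x:=\gamma f\gamma^{-1}\tilde f\in N$. Consider the broken geodesic from $\id$ to $x^k$ whose segments are labelled $\gamma,f,\gamma^{-1},\tilde f,\gamma,\dots$ in turn. Its Gromov products at the corners are at most $\kappa$. If $|\gamma|$ is large, it is therefore a quasi-geodesic with constants independent of $\gamma$ and $k$. Write $x^k=b_1\bar wb_2$ as in (i). It follows that there is $R$, independent of $\gamma$ and $k$, with the following property. If $|\gamma|$ is large enough, then the geodesic starting at $b_1$ with the label of $w$ passes within $R$ of $\id,\gamma,x,x\gamma,x^2,\dots,x^k$, in this order.

\step{2} The number of paths in $\cC$ which do not contain $u$ grows at a rate less than $h$, since a proper subshift of an irreducible subshift of finite type has smaller entropy. So we can choose an arbitrarily long $\gamma$ such that every path in $\cC$ with value in $B_R\gamma B_R$ contains $u$. Apply Step 1 to this $\gamma$. It gives prefixes $w^{(0)},\dots,w^{(k)}$ of $w$ with $b_1\overline{w^{(j)}}=x^jr_j$ and $r_j\in B_R$, such that $u$ occurs between the ends of any two consecutive ones.

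If $k$ is large, there are $i<j$ such that $r_i=r_j$ and the paths $w^{(i)}$, $w^{(j)}$ end at the same vertex. The part of $w$ between these ends is a closed path $z_1uz_2$ with value $r_i^{-1}x^{j-i}r_i\in N$. Hence $z_2z_1$ is a closed path at $v_0$ with $\bar u\,\overline{z_2z_1}\in N$. This proves that $G$ is a group.

By (i), $\Gamma/N$ is a finite union of cosets of conjugates of $G$. By B.\,H.~Neumann's lemma, $G$ has finite index.
\end{proof}

For $N_2=\Gamma$, the following theorem is contained in \cite{CDS,CDST}.

\begin{theorem}\label{thm:geo}
Let $\Gamma$ be as above, and let $N_1\le N_2$ be normal subgroups of $\Gamma$. Then $\delta(N_1)=\delta(N_2)$ if and only if $N_2/N_1$ is amenable.
\end{theorem}

\begin{proof}
If $N_1$ is finite, both conditions say that $N_2$ is finite. So let $N_1$ be infinite. Roblin \cite{Ro} proved that a normal subgroup with amenable quotient in a non-elementary discrete group of isometries of $Y$ has the same exponent as that group. It remains to assume that $N_2/N_1$ is non-amenable and to show that $\delta(N_1)<\delta(N_2)$.

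Let $G\le\Gamma/N_1$ be given by Lemma \ref{lem:coding}, and put $H:=G\cap(N_2/N_1)$. Then $H$ is normal in $G$. It has finite index in $N_2/N_1$ and so is non-amenable. For each vertex $v$ of $\cC$, fix a path $p_v$ from $v_0$ to $v$, with $p_{v_0}$ empty. For an edge $b$ from $v$ to $\tilde v$, set
\[
\psi(b):=\bar p_v\,\bar b\,\bar p_{\tilde v}^{\,-1}N_1 .
\]
If $z$ is a path from $\tilde v$ to $v_0$, then $\psi(b)$ is the quotient of the images of the closed paths $p_vbz$ and $p_{\tilde v}z$. Hence $\psi(b)\in G$. Moreover, $\psi(w)=\bar wN_1$ for each closed path $w$ at $v_0$. As these values fill $G$ and $\cC$ is strongly connected, the $G$-extension $T$ is transitive.

For $t\ge0$, consider the weight $\Phi(w):=e^{-t\|\bar w\|}$ on $\Lambda$. By \eqref{eq:additive}, it satisfies \eqref{eq:super} and \eqref{eq:energy}. Let $P_1(t)$ and $P_2(t)$ be the corresponding pressures of $T$ and $T_H$. The alphabet is finite, so Theorem \ref{thm:main} gives
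\begin{equation}\label{eq:gap}
P_1(t)<P_2(t)\qquad(t\ge0).
\end{equation}
Since the orbit map is a quasi-isometric embedding, both functions are continuous and strictly decreasing.

By definition, $P_i(t)$ is the exponential growth rate of the terms of the series
\[
\sum_{n}\ \sum_{w\in\Lambda_n,\ \bar w\in N_i}e^{-t\|\bar w\|}.
\]
We claim that this series converges if and only if the Poincar\'e series of $N_i$ does. One direction holds because it is a subseries. For the other, write $\gamma\in N_i$ as $b_1\bar wb_2$ by Lemma \ref{lem:coding}(i). By normality, $\bar w\in b_1^{-1}b_2^{-1}N_i$. Since $\psi(\Lambda)=G$ is a group, there is a loop $z$, depending only on $b_1$ and $b_2$, with $\overline{wz}\in N_i$. The map $\gamma\mapsto wz$ is at most $|B|^2$-to-one, and $\|\overline{wz}\|-\|\gamma\|$ is bounded. This proves the claim.

Consequently, $\delta(N_i)$ is the unique zero of $P_i$, and \eqref{eq:gap} gives $\delta(N_1)<\delta(N_2)$.
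\end{proof}

The proof of the strict inequality used only that the orbit map is a quasi-isometric embedding into a geodesic Gromov hyperbolic space. In particular, it applies to every word metric on a non-elementary hyperbolic group.

\begin{thebibliography}{99}\small
\bibitem{AGV} M.~Ab\'ert, Y.~Glasner, B.~Vir\'ag, Kesten's theorem for invariant random subgroups, \emph{Duke Math. J.} 163 (2014), 465--488.
\bibitem{AL} G.~N.~Arzhantseva, I.~G.~Lysenok, Growth tightness for word hyperbolic groups, \emph{Math. Z.} 241 (2002), 597--611.
\bibitem{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy, N.~Ozawa, $C^*$-simplicity and the unique trace property for discrete groups, \emph{Publ. Math. IH\'ES} 126 (2017), 35--71.
\bibitem{Br} R.~Brooks, The bottom of the spectrum of a Riemannian covering, \emph{J. Reine Angew. Math.} 357 (1985), 101--114.
\bibitem{CDS} R.~Coulon, F.~Dal'Bo, A.~Sambusetti, Growth gap in hyperbolic groups and amenability, \emph{Geom. Funct. Anal.} 28 (2018), 1260--1320.
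\bibitem{CDST} R.~Coulon, R.~Dougall, B.~Schapira, S.~Tapie, Twisted Patterson--Sullivan measures and applications to amenability and coverings, \emph{Mem. Amer. Math. Soc.} (2025), arXiv:1809.10881.
\bibitem{Do} R.~Dougall, Discrete group extensions of countable Markov shifts and pressure gap, arXiv:2110.02147.
\bibitem{DS} R.~Dougall, R.~Sharp, Anosov flows, growth rates on covers and group extensions of subshifts, \emph{Invent. Math.} 223 (2021), 445--483, and the subsequent correction.
\bibitem{Dy} F.~J.~Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969), 91--107.
\bibitem{Fr} M.~Fr\k{a}czyk, Kesten's theorem for uniformly recurrent subgroups, arXiv:1801.09132.
\bibitem{GH} \'E.~Ghys, P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem{GMM} S.~Gou\"ezel, F.~Math\'eus, F.~Maucourant, Entropy and drift in word hyperbolic groups, \emph{Invent. Math.} 211 (2018), 1201--1255.
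\bibitem{Ha} U.~Haagerup, A new look at $C^*$-simplicity and the unique trace property of a group, in \emph{Operator Algebras and Applications}, Abel Symp. 12, Springer, 2016, arXiv:1509.05880.
\bibitem{Ja} J.~Jaerisch, Recurrence and pressure for group extensions, arXiv:1205.4490.
\bibitem{JRS} J.~Jaerisch, E.~Rocha, M.~Stadlbauer, Amenable graphs and the spectral radius of extensions of Markov maps, arXiv:2404.08270.
\bibitem{KeA} H.~Kesten, Symmetric random walks on groups, \emph{Trans. Amer. Math. Soc.} 92 (1959), 336--354.
\bibitem{KeB} H.~Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959), 146--156.
\bibitem{KeC} H.~Kesten, On the number of self-avoiding walks, \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem{Ro} T.~Roblin, Un th\'eor\`eme de Fatou pour les densit\'es conformes avec applications aux rev\^etements galoisiens en courbure n\'egative, \emph{Israel J. Math.} 147 (2005), 333--357.
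\bibitem{Sa} O.~Sarig, Phase transitions for countable Markov shifts, \emph{Comm. Math. Phys.} 217 (2001), 555--577.
\bibitem{Sh} R.~Sharp, Gurevi\v{c} pressure and equidistribution for amenable extensions of countable state Markov shifts, arXiv:2510.15663.
\bibitem{St} M.~Stadlbauer, An extension of Kesten's criterion for amenability to topological Markov chains, \emph{Adv. Math.} 235 (2013), 450--468.
\end{thebibliography}

\end{document}
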